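\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{The Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\JW}[1]{f^{(#1)}}
\newcommand{\ot}{\otimes}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
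\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Skein theory for the $ADE$ planar algebras over any commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present each of the $D_{2n}$, $E_6$ and $E_8$ planar algebras by one generator and five relations with integral coefficients. Over every commutative ring containing the relevant root of unity, the box spaces are free, with the same ranks as over $\C$. No prime is inverted.

We find the indecomposable projections in every characteristic, and show that our list contains every semisimple planar algebra with principal graph of type $D$ or $E$. Over the algebraic integers the presentation is canonical: it produces exactly those elements of the subfactor planar algebra all of whose closed diagrams evaluate to algebraic integers.
\end{abstract}

\maketitle
\tableofcontents

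\section{Introduction}

Take a planar algebra given by generators and relations, and look at the coefficients. If they are algebraic integers, the same pictures define a planar algebra in every characteristic. It may be the wrong one. Modulo a prime, the relations may be too weak to simplify the diagrams that they used to simplify, or the generators may miss something that ought to be there. So Kuperberg's program \cite{Kup} of presenting interesting planar algebras has an arithmetic version, which asks for a presentation that is right over all rings at once.

Morrison, Peters and Snyder \cite{MPS} carried out the program over $\C$ for $D_{2n}$. They use one generator $S$, and prove that the resulting planar algebra has a one-dimensional space of closed diagrams, is spherical and unitary, and has principal graph $D_{2n}$. Bigelow \cite{Big} did the same for $E_6$ and $E_8$, gave a second presentation of $D_{2n}$, and found bases of diagrams. Since then the complex theory has been extended to orbifolds of higher rank \cite{EM} and to index $4$ \cite{Mol1,Mol2}, and the $D_\infty$ planar algebra has been treated over rings containing $\frac12$ \cite{Big2}. In type $A$ the reductions modulo primes are well understood. They give the higher Verlinde categories \cite{BEO,STWZ,Dec}.

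The known presentations in types $D$ and $E$ do not reduce. Their relations involve Jones--Wenzl projections with denominators, and the proofs divide by further numbers which vanish in small characteristic. For $D_{2n}$ the generator itself is at fault. Some closed diagrams in $S$ are non-integral at each prime dividing $2n-1$ (Corollary \ref{cor:S}), while the minimal projections $\frac12(\JW{2n-2}\pm S)$ cannot be formed from $S$ in characteristic $2$.

In this paper we give presentations that work over every ring. Let $\Gamma$ be one of the following graphs, rooted at the end of a longest arm.
\[
\begin{array}{c|ccc}
\Gamma & D_{2n}\ (n\ge2) & E_6 & E_8\\ \hline
h & 4n-2 & 12 & 30\\
d & 2n-2 & 3 & 5
\end{array}
\]
Here $h$ is the Coxeter number, and the branch point has depth $d-1$. Let $\Phi_k$ be the $k$th cyclotomic polynomial, and put $\cO=\Z[q]/(\Phi_{2h}(q))$. We embed $\cO$ in $\C$ by $q=e^{\pi i/h}$. Write $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$ and $\delta=[2]$. Let $\JW{j}$ be the Jones--Wenzl projection, and $U_i$ the cup-cap on strands $i$ and $i+1$. In type $D$ put
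\[
c=\prod_{\substack{p\mid 2n-1\\ p\text{ prime}}}[h/p],\qquad F=c\,\JW{d},\qquad G=c\,\delta^{-1}\JW{d-1}.
\]
Lemma \ref{lem:coeffs} shows that all the coefficients below lie in $\cO$.

\begin{defn}\label{def:P}
Let $R$ be a commutative $\cO$-algebra. In type $D$, choose any $\beta,\gamma\in R$ and put $\Delta=c\beta^2+4\gamma$. Let $\cP=\cP_R(\Gamma)$ be the planar algebra over $R$ generated by a box $P$, with $d$ strands on top and $d$ on the bottom, subject to the following relations.
\begin{enumerate}
\item\label{r:circle} A circle has value $\delta$.
\item\label{r:JW} $\JW{h-1}=0$.
\item\label{r:braid} Braiding relation: $B\,(1\ot P)=(P\ot1)\,B$, where $B=(1-q^{-1}U_d)\cdots(1-q^{-1}U_1)$.
\item\label{r:cap} Capping relation: a cap on the top or the bottom of $P$ gives $0$, and the right partial trace is
\[
\ptr P=\beta G\quad\text{(type $D$)},\qquad \ptr P=\delta^{-1}\JW{d-1}\quad\text{(type $E$)}.
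\]
\item\label{r:two} Two $P$ relation:
\[
P^2=c\beta P+\gamma F\quad\text{(type $D$)},\qquad \delta\,(P\ot1)U_d(P\ot1)=P\ot 1\quad\text{(type $E$)}.
\]
\end{enumerate}
\end{defn}

Over $\C$, the choice $(\beta,\gamma)=(c^{-1},0)$ gives $P=\frac12(\JW{d}+S)$. Let $N_j$ be the number of closed walks of length $j$ at the root of $\Gamma$. Call an element $x$ of a complex planar algebra \emph{integral} if every closed diagram whose boxes are all labelled by $x$ evaluates to an element of $\Zb$, the ring of algebraic integers.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item For every $R$, $\beta$ and $\gamma$, the space $\cP_j$ is a free $R$-module of rank $N_j$. In particular $\cP_0$ is free on the empty diagram, and $\cP$ is spherical.
\item Over an algebraically closed field, $\cP$ is semisimple exactly when
\[
(2n-1)\Delta\neq0\ \text{ for } D_{2n},\qquad 2\neq0\ \text{ for } E_6,\qquad \text{always for } E_8.
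\]
Its principal graph is then $\Gamma$.
\item Every semisimple planar algebra over an algebraically closed field whose principal graph is a Dynkin diagram of type $D$ or $E$ is one of those in \textup{(2)}.
\item In type $D$ choose $\beta,\gamma\in\Zb$ with $\Delta=1$, as we may. Then $\cP_\C$ is the subfactor planar algebra with principal graph $\Gamma$, and $\cP_{\Zb}\subset\cP_\C$ is precisely its set of integral elements.
\end{enumerate}
\end{mainthm}

Part (4) says that we have presented the right object: $\cP_{\Zb}$ contains every other integral form. We prove it in type $A$ too, so up to complex conjugation it covers all subfactor planar algebras of index less than $4$. At index $4$ the integral elements need not be closed under addition (Appendix \ref{app}). Parts (2) and (3) extend the $DE$ classification to all characteristics. For instance $E_8$ exists in characteristics $2$, $3$ and $5$, and $D_{2n}$ in characteristic $2$, while $D_{\rm odd}$ and $E_7$ never do. Etingof and Gelaki \cite{EG} observed that a prime of semisimple reduction cannot divide the norm of the dimension of a simple object. For these planar algebras that is the only obstruction.

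Our main tool, as in \cite{MPS,Big}, is passing strands over boxes. From Bigelow we also take the use of $\JW{h-1}=0$ with a connected quadratic relation, the shape of the basis in type $D$, and the twist argument of Lemma \ref{lem:rot}. Like him, we use the existence of the complex planar algebras to prove consistency.

Section \ref{sec:skein} finds spanning sets and proves (1) in type $D$. Section \ref{sec:proj} finishes (1), and proves (2) and (3). It also finds the indecomposable projections in the non-semisimple cases with $\Delta\ne0$, although we do not classify non-semisimple planar algebras abstractly. Section \ref{sec:int} proves (4).

\section{Background}

\subsection{Planar algebras over a ring}

Our planar algebras \cite{Jon} are unshaded and $R$-linear, and vanish in odd degrees. The space $\cP_j$ consists of elements with $j$ legs, and the marked point is on the left. Write $X$ for the strand and $\emptyset$ for the empty diagram. An element of $\cP_{a+b}$ is a morphism $X^{\ot a}\to X^{\ot b}$, read upwards. A \emph{projection} is an idempotent in some $\End(X^{\ot a})$. Projections and their formal direct sums form a monoidal category, as in \cite[\S4.1]{MPS}.

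We often draw $x\in\cP_j$ with all its legs up, so that Temperley--Lieb diagrams act on it by composition. For $1\le i<j$, let $\cap_ix$ be the result of capping legs $i$ and $i+1$. We call $x$ \emph{uncappable} if all of these vanish. If $x$ is drawn as an endomorphism, the $\cap_i$ are the top caps, the right partial trace and the bottom caps. The rotation $\rho$ carries the first leg round the back to the last position.

Over a field $\kk$, we call $\cP$ \emph{semisimple} if $\cP_0=\kk$, every projection is a direct sum of projections with one-dimensional endomorphism algebras, and there are no non-zero maps between non-isomorphic such minimal projections. The principal graph records the effect of $-\ot X$ on them. In this case $\dim\cP_j$ counts closed walks on the principal graph, and minimal projections have non-zero traces \cite[Proposition 4.8.4]{EGNO}. Moreover the pairing $\cP_j\times\cP_j\to\kk$ is non-degenerate, so every non-zero ideal contains $\emptyset$.

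\begin{lem}[Wenzl's recursion \cite{Wen}]\label{lem:wenzl}
Let $e$ and $e'$ be projections on $a-1$ and $a$ strands. Suppose that $e'$ absorbs $e\ot1$ on both sides, is killed by top and bottom caps, and has $\ptr e'=te$ with $t\in R^\times$. Then
\[
e''=e'\ot1-t^{-1}(e'\ot1)U_a(e'\ot1)
\]
is a projection killed by top and bottom caps. We have $e'\ot X\cong e\oplus e''$ and $\ptr e''=(\delta-t^{-1})e'$.
\end{lem}

\begin{proof}
The maps $\iota=(e'\ot1)(e\ot\cup)$ and $\pi=(e\ot\cap)(e'\ot1)$ satisfy $\pi\iota=te$, and $e''=e'\ot1-t^{-1}\iota\pi$. This gives the decomposition. The last top and bottom caps vanish because $\pi e''=0$ and $e''\iota=0$. The other claims are immediate.
\end{proof}

\begin{lem}\label{lem:count}
Suppose that $R$ is a field and $\dim\cP_j=N_j$ for all $j$. Suppose also that there are projections $e_v$, indexed by the vertices of $\Gamma$, with $e_{\rm root}=\emptyset$ and $e_v\ot X\cong\bigoplus_{w\sim v}e_w$. Then $\cP$ is semisimple with principal graph $\Gamma$.
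\end{lem}

\begin{proof}
No $e_v$ is zero, since otherwise its neighbours, and eventually $\emptyset$, would be. Let $n_v$ count walks of length $j$ from the root to $v$. Then
\[
\sum_{v,w}n_vn_w\dim\Hom(e_v,e_w)=\dim\cP_{2j}=N_{2j}=\sum_vn_v^2 .
\]
Taking $j$ large, of either parity, shows that $\dim\Hom(e_v,e_w)$ is $1$ for $v=w$ and $0$ otherwise.
\end{proof}

\subsection{Denominators in Temperley--Lieb}

The first lemma is a known computation; see \cite{FK}, Webster's appendix to \cite{EL}, and \cite{Haz}. We need its exact form.

\begin{lem}\label{lem:denom}
Let $j\le h-1$ and $\lambda\in\Q(q)$, and let $\fp$ be a prime of $\cO$. Then $\lambda\JW{j}$ has coefficients in $\cO_\fp$ if and only if $\lambda/\qbin ja\in\cO_\fp$ for all $0\le a\le j$.
\end{lem}

\begin{proof}
Let $\TL$ act on tensor powers of a space with basis $v_+,v_-$. The cup is $v_+v_-+q\,v_-v_+$. The cap sends $v_+v_-$ to $q^{-1}$, sends $v_-v_+$ to $1$, and kills $v_\pm v_\pm$. Draw a diagram with its legs up. The lexicographically first word in its tensor has $+$ at the left end of each arc. This word has coefficient $1$ and determines the diagram. By triangularity, an element of $\TL$ has coefficients in $\cO_\fp$ if and only if its tensor does.

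Consider the span of the words $w$ of length $j$ with $a$ minus signs. Let $i(w)$ count the pairs in which a $+$ precedes a $-$. The common kernel of the caps is spanned by $\xi=\sum_w(-q)^{i(w)}w$. The functionals killing all cups are the multiples of $\eta\colon w\mapsto(-q)^{i(w)}$. So $\JW j$ acts as $\xi\eta/\eta(\xi)$. All entries of $\xi$ and $\eta$ are units, and $\eta(\xi)=q^{a(j-a)}\qbin ja$.
\end{proof}

\begin{lem}\label{lem:coeffs}\leavevmode
\begin{enumerate}
\item $\JW{h-1}$ has coefficients in $\cO$.
\item For $E_6$ the number $[2]$ is a unit in $\cO$, and $[3]^2=2[2]^2$. For $E_8$ the numbers $[2],\dots,[5]$ are units.
\item In type $D$, the element $c$ lies in exactly those primes of $\cO$ which divide $2n-1$. At all other primes $[1],\dots,[d]$ are units. Both $F$ and $G$ have coefficients in $\cO$, and $\ptr F=2G$. The coefficients of $F$ generate the unit ideal.
\end{enumerate}
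\end{lem}

\begin{proof}
For (1), we have $[h-i]=[i]$, so $\qbin{h-1}a=1$. For (2), recall that $1-\zeta$ is a unit when the order of the root of unity $\zeta\ne1$ is not a prime power. The identity for $E_6$ is $\delta^4-4\delta^2+1=0$.

For (3), put $m=2n-1=d+1$, so that $h=2m$. Let $\fp$ lie over $p$, and let $\ell>1$ be the part of $h$ prime to $p$. Then $\Phi_k(q^2)\in\fp$ exactly when $k=\ell p^s$ for some $s\ge0$. Up to a power of $q$, the number $[j]$ is the product of the $\Phi_k(q^2)$ with $1<k\mid j$. If $p\nmid m$ then $\ell\ge m$, so $[1],\dots,[d]$ and $c$ are units at $\fp$.

Suppose that $p\mid m$. The numbers $k=\ell p^s\le d$ are $\ell,\ell p,\dots,h/p$, and $c$ has the same valuation as the product of these $\Phi_k(q^2)$. The exponent of $\Phi_k(q^2)$ in $\qbin da$ is $1$ if $(a\bmod k)>(d\bmod k)$, and $0$ otherwise. For $a=h/p-1$ all these exponents are $1$. Indeed $a\equiv-1 \pmod k$, whereas $d\not\equiv-1$, because $k$ is even and $m$ is odd. By Lemma \ref{lem:denom}, $F$ is integral at $\fp$ and non-zero modulo $\fp$.

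Finally $\delta[d+1]-2[d]=q^m+q^{-m}=0$, so $\ptr F=2G$. Hence $G$ is integral at primes not over $2$. It is integral at primes over $2$ because $[1],\dots,[d]$ are units there.
\end{proof}

\subsection{Temperley--Lieb when $\JW{h-1}=0$}

Let $\cT$ be the quotient of $\TL$ by $\JW{h-1}$. This makes sense for every $h\ge3$, and we also call it $\cP(A_{h-1})$. The identity diagram has coefficient $1$ in $\JW{h-1}$, and every other diagram has a bottom cap. So in any planar algebra where $\JW{h-1}=0$,
\begin{equation}\label{eq:long}
\text{every $x$ with at least $h-1$ legs equals }\textstyle\sum_iu_i\cap_ix,\text{ with $u_i\in\TL$ defined over $\cO$.}
\end{equation}
In particular such an $x$ vanishes if it is uncappable.

A diagram $u\colon X^{\ot k}\to X^{\ot j}$ with no bottom caps determines a path from $0$ to $k$ with $j$ steps. Read the top endpoints from the left, stepping down at the right end of an arc and up otherwise. This is a bijection onto the non-negative paths. Call $u$ \emph{admissible} if its path has height at most $h-2$.

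\begin{lem}[{cf.\ \cite[\S5]{Big}}]\label{lem:paths}
In $\cT$, the space $\Hom(X^{\ot k},X^{\ot j})$ is spanned by admissible diagrams and diagrams with a bottom cap.
\end{lem}

\begin{proof}
If $k\ge h-1$, apply \eqref{eq:long} to the bottom strands. Otherwise induct on $j$, the case $j=0$ being clear. Let $u$ have no bottom cap. If $u=u'\ot1$, apply the inductive hypothesis to $u'$. If not, $u$ comes from a diagram $X^{\ot k+1}\to X^{\ot j-1}$ by bending the last bottom endpoint up, and we apply the hypothesis to that diagram. Bending takes admissible diagrams to admissible diagrams. It takes a diagram with a bottom cap to another such, or to one of the form $u'\ot1$, which we have already treated.
\end{proof}

Define polynomials by $\chi_0=0$, $\chi_1=1$ and $\chi_{v+1}=x\chi_v-\chi_{v-1}$. We quote the following from \cite[Propositions 2.20 and 3.3, and \S5]{STWZ}; see also \cite{BEO} and \cite[\S2]{Dec}.

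\begin{fact}\label{fact:tilt}
Let $\kk$ be an algebraically closed field which is an $\cO$-algebra. The projections of $\TL_\kk$ form the category of tilting modules for quantum $SL_2$. Its indecomposable objects are $T_v$, of highest weight $v-1$, for $v\ge1$. Characters identify its split Grothendieck ring with $\Z[x]$, where $x$ is the class of $X$.

Suppose that $\kk$ has characteristic $p>0$, and let $\ell>0$ be least with $[\ell]=0$.
\begin{enumerate}
\item Write $v=a_s\ell p^{s-1}+\dots+a_1\ell+a_0$ with $a_s\neq0$, $0\le a_0<\ell$ and $0\le a_i<p$ for $i>0$. Then $T_v$ has class $\sum_{w\in\supp v}\chi_w$, where $\supp v=\{a_s\ell p^{s-1}\pm\dots\pm a_1\ell\pm a_0\}$.
\item The non-zero proper ideals of $\TL_\kk$ are the $J_w$ for $w=\ell,\ell p,\ell p^2,\dots$. Here $J_w$ consists of the morphisms factoring through sums of $T_v$ with $v\ge w$.
\end{enumerate}
\end{fact}

By the proof of Lemma \ref{lem:denom}, $\JW{h-1}$ has rank one on each weight space, so its class is $\chi_h$. In characteristic $p$ we have $h=\ell p^r$ for some $r\geq0$, so $\JW{h-1}\cong T_h$ and $\cT_\kk=\TL_\kk/J_h$.

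\subsection{The complex planar algebras}

We need the following from \cite[Main Theorem, Theorems 3.1 and 3.2]{MPS} and \cite[\S\S3, 4 and 6]{Big}.

\begin{fact}\label{fact:C}
For $\Gamma=A_{h-1}$, $D_{2n}$, $E_6$ or $E_8$, there is an unshaded subfactor planar algebra $\cS$ with principal graph $\Gamma$. It satisfies relations \eqref{r:circle} and \eqref{r:JW}, and a strand can be passed over any of its elements. In type $A$ it is $\cT_\C$. In type $D$ it is generated by an uncappable element $S\in\cS_{2d}$ with $S^2=\JW d$.
\end{fact}

Counting dimensions over $\C$ shows that the admissible diagrams are linearly independent in $\cT_\cO$. So they form a basis of $\cT_j$ over every $R$.

\section{Skein theory}\label{sec:skein}

\subsection{Passing strands over boxes}

Adjoin $A$ with $A^2=-q$, and let $\sigma_i=A+A^{-1}U_i$ be the usual crossing. A diagram with an even number of crossings has coefficients in $\Z[q^{\pm1}]$. Since $R$ is a direct summand of $R[A]$, identities between such diagrams descend to $R$.

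Say that \emph{strands pass over} $x\in\cP_j$ if $\sigma_j\cdots\sigma_1(1\ot x)=x\ot1$. As $B=A^{-d}\sigma_d\cdots\sigma_1$, the braiding relation says, after an isotopy, that strands pass over $P$. They then pass over every element of $\cP$. This is why we need no rotation relation.

\begin{lem}\label{lem:rot}
In any planar algebra with circle value $q+q^{-1}$, suppose that strands pass over an element $x$ with $2r$ legs. Then
\[
\rho(x)=(-1)^rq^{r+1}x+\textstyle\sum_iu_i\cap_ix\qquad\text{with } u_i\in\TL .
\]
If $x$ is uncappable, then $(1-q^{2r(r+1)})x=0$.
\end{lem}

\begin{proof}
We have $\rho(x)=\cap_1(1\ot x\ot1)\cup=\cap_1\sigma_{2r+1}\cdots\sigma_2(\cup\ot x)$. Now $\cap_1\sigma_2(\cup\ot x)=(A\delta+A^{-1})x=-A^3x$, so $\rho(x)=-A^3\sigma_{2r-1}\cdots\sigma_1x$. Resolve the crossings. The identity diagram has coefficient $-A^{2r+2}=(-1)^rq^{r+1}$, and every other term caps $x$. The last claim follows from $\rho^{2r}=1$.
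\end{proof}

In particular, rotating $P$ multiplies it by a unit and adds an element of $\TL$.

A \emph{train} is an element $u\circ(x_1\ot\dots\ot x_r)$, where the $x_i$ have their legs up and $u$ is a Temperley--Lieb diagram. The next lemma is the first step of the jellyfish algorithm \cite{Big,BMPS}.

\begin{lem}\label{lem:train}
A diagram with boxes $x_1,\dots,x_r\in\cP$ is an $\cO$-linear combination of trains with the same boxes, in any prescribed order.
\end{lem}

\begin{proof}
Choose disjoint paths from the marked points of the boxes to the marked region of the boundary, arriving in the prescribed order. Drag each box along its path, under the strands that it meets. Each such strand acquires an even number of crossings. Now resolve them.
\end{proof}

\subsection{Removing boxes}

\begin{prop}\label{prop:spanD}
In type $D$, the space $\cP_j$ is spanned by the admissible diagrams $\emptyset\to X^{\ot j}$ and the elements $u\circ P$ with $u\colon X^{\ot 2d}\to X^{\ot j}$ admissible.
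\end{prop}

\begin{proof}
Let $x_r$ be $P\ot P$, with legs up, after attaching $r$ nested caps in the middle. We claim that for $r\le d$ it is a combination of trains with at most one box. For $r=d$ this is the two $P$ relation. For $r<d$ the element $x_r$ has $4d-2r\ge h$ legs, so \eqref{eq:long} expresses it through its cappings. The middle capping is $x_{r+1}$, and each of the others removes a box by the capping relation. The claim follows by descending induction.

The case $r=0$ and Lemma \ref{lem:train} show that $\cP$ is spanned by trains with at most one box. If $u$ has a bottom cap, then $u\circ P$ lies in the image of $\TL$. Now apply Lemma \ref{lem:paths}.
\end{proof}

\begin{prop}\label{prop:spanE}
In type $E$, we have $P^2=P$, and $\cP_j$ is spanned by Temperley--Lieb diagrams for $j\le d+1$. For $E_6$, every $\cP_j$ is finitely generated, and $\cP_6$ is spanned by Temperley--Lieb diagrams and $P$.
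\end{prop}

\begin{proof}
The partial trace of the two $P$ relation is $\delta P^2=\delta P$, and $\delta$ is a unit.

Consider a train of $r$ copies of $P$. If a strand joins a box to itself, an innermost such strand is a cap, and we can remove a box. If not, the strands joining any two boxes are parallel. If there are at least $d-1$ of them, then after rotating the boxes the two $P$ relation removes one. So by induction we need only trains with no strand from a box to itself, and at most $d-2$ strands between any two boxes.

Join two boxes by an edge if they share a strand. This gives a simple outerplanar graph. For $r\ge2$, such a graph has at most $2r-3$ edges, and at least two vertices of degree at most $2$. For $E_6$ the train therefore has at least $6r-2(2r-3)=2r+6$ legs. For $E_8$ it has at least $2(10-6)=8$ legs. For $r=1$ it has at least $2d$ legs. The claims follow.
\end{proof}

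\subsection{The relations are consistent}

A presentation commutes with extension of scalars. So it is enough to prove freeness over $\cO$ in type $E$, and over the polynomial ring $\cO[\beta,\gamma]$ in type $D$.

\begin{lem}\label{lem:map}
There is a homomorphism $\cP_\C\to\cS$. In type $D$ it is surjective if $\Delta\neq0$.
\end{lem}

\begin{proof}
Relations \eqref{r:circle}--\eqref{r:braid} hold by Fact \ref{fact:C}. In type $D$, send $P$ to $\frac12(\sqrt{c\Delta}\,S+\beta F)$. The other two relations follow from $\ptr F=2G$, $FS=SF=cS$, $F^2=cF$ and $cS^2=F$.

In type $E$, send $P$ to the minimal projection under $\JW d$ belonging to the univalent vertex at depth $d$. Its partial trace is $t\JW{d-1}$ for some $t\ne0$. Since $P\ot X$ is minimal, the projection $e''$ of Lemma \ref{lem:wenzl} is zero. Hence $t=\delta^{-1}$, and both relations hold.
\end{proof}

\begin{thm}\label{thm:basisD}
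In type $D$, the spanning set of Proposition \ref{prop:spanD} is a basis of $\cP_j$, and it has $N_j$ elements.
\end{thm}

\begin{proof}
The set is indexed by paths in $\{0,\dots,2d\}$ from $0$ to either $0$ or $2d$. Fold such a path at height $d$, recording at each visit to $d$ whether it crosses or turns back. This is a bijection with closed walks on $D_{2n}$.

For complex $\beta,\gamma$ with $\Delta\ne0$, our set maps to a spanning set of $\cS_j$, which has dimension $N_j$. So it is linearly independent. The coefficients of a linear relation over $\cO[\beta,\gamma]$ therefore vanish on a dense subset of $\C^2$, and are zero.
\end{proof}

\section{The projections of $\cP$}\label{sec:proj}

\subsection{The semisimple case}

\begin{prop}\label{prop:good}
Suppose that $\Gamma=E_8$; or that $\Gamma=E_6$ and $2\in R^\times$; or that $\Gamma=D_{2n}$, $c\in R^\times$ and $(\beta,\gamma)=(c^{-1},0)$. Then $\cP_j$ is free of rank $N_j$. If $R$ is a field, then $\cP$ is semisimple with principal graph $\Gamma$.
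\end{prop}

\begin{proof}
By Lemma \ref{lem:coeffs}, the numbers $[1],\dots,[d]$ are units. So $\JW0,\dots,\JW d$ exist and satisfy the usual recursion. Moreover $P$ is a projection under $\JW d$ with $\ptr P=\delta^{-1}\JW{d-1}$. Put $Q=\JW d-P$.

In type $D$, the projection $Q$ has the same partial trace as $P$. Applied to either, Lemma \ref{lem:wenzl} produces an uncappable $e''$ with $2d+2=h$ legs, which is zero by \eqref{eq:long}. Thus $P\ot X\cong Q\ot X\cong\JW{d-1}$. Theorem \ref{thm:basisD} and Lemma \ref{lem:count} finish this case.

In type $E$, the two $P$ relation gives $P\ot X\cong\JW{d-1}$. The eigenvector equation at the branch point is
\[
\delta=\frac{[d-1]}{[d]}+\frac1{[2]}+\frac{[2]}{[3]},
\]
so $\ptr Q=\frac{[2]}{[3]}\JW{d-1}$. Two applications of Lemma \ref{lem:wenzl} give
\[
Q\ot X\cong\JW{d-1}\oplus Q',\qquad \ptr Q'=\delta^{-1}Q,\qquad Q'\ot X\cong Q\oplus Q'',\qquad\ptr Q''=0 .
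\]
So $Q''$ is uncappable, with $2r$ legs where $r=d+2$. For $E_6$ we have $q^{2r(r+1)}=q^{60}=-1$. For $E_8$ it is $q^{112}$, which has order $15$. In both cases $1-q^{2r(r+1)}$ is a unit, so $Q''=0$ by Lemma \ref{lem:rot}.

We now have projections $e_v$ with the fusion graph $\Gamma$. Each $e_v\ne\emptyset$ has between $1$ and $d+1$ strands and is killed by caps. So $\Hom(\emptyset,e_v)=0$ by Proposition \ref{prop:spanE}. Decomposing $X^{\ot j}$ gives $\cP_j\cong\cP_0^{\oplus N_j}$. Over $\cO$ (for $E_8$) or $\cO[\frac12]$ (for $E_6$), the module $\cP_0$ is spanned by $\emptyset$, and is free by Lemma \ref{lem:map}. Extend scalars, and apply Lemma \ref{lem:count}.
\end{proof}

In type $E$, the map $\cP_\C\to\cS$ is now injective, since its source is semisimple. Comparing dimensions, we get $\cP_\C\cong\cS$ in all types, provided that $\Delta\neq0$ in type $D$.

\subsection{$E_6$ at the prime $2$}

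Here $\JW3$ does not exist, so we need a different decomposition. Let $s=[3]/[2]$ be the trace of $P$. Then $s^2=2$.

\begin{thm}\label{thm:E6}
For $\Gamma=E_6$ and any $R$, we have
\[
X\ot X\cong\emptyset\oplus(X\ot P),\qquad X\ot P\cong P\ot X,\qquad P^{\ot3}\cong P\oplus P,
\]
and $\cP_j$ is free of rank $N_j$. Over a field of characteristic $2$, the planar algebra is not semisimple. Its indecomposable projections are then the six objects $X^{\ot a}\ot P^{\ot b}$ with $0\le a\le1$ and $0\le b\le2$.
\end{thm}

\begin{proof}
Work first over $\cO$. Since $(-q^4)^3=1$, Lemma \ref{lem:rot} shows that $\rho^3P-P$ is the image of some $u\in\TL_6$. In $\cS$ the projection $P$ is self-dual, because the two minimal projections under $\JW3$ have different traces. As $\TL_6$ embeds in $\cS$, we get $u=0$. So $P$ is self-dual. The isomorphism $P\ot X\cong\JW2$ and its dual now give the first two formulas.

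Cabling by $P$ gives a homomorphism to $\cP$ from Temperley--Lieb with circle value $s$. There the two cups $X\to X^{\ot3}$ have Gram determinant $s^2-1=1$. Hence $P^{\ot3}\cong P\oplus P\oplus Z$ for some projection $Z$. We must show that $Z=0$. The module $\End(Z)$ is finitely generated by Proposition \ref{prop:spanE}, so by Nakayama's lemma we may check this over the algebraic closure of each residue field.

There the Krull--Schmidt theorem holds, so the split Grothendieck ring $K_0$ is free abelian. Let $x,y,z$ be the classes of $X,P,Z$. Then $x$ and $y$ commute, and $x(x-y)=1$. So $x$ is invertible, and
\[
z=y^3-2y=x^{-3}(x^2-1)(x^4-4x^2+1).
\]
Relation \eqref{r:JW} gives
\[
0=\chi_{12}(x)=x^4(x^2-2)(x^2-3)\,z .
\]
For $k=2$ or $3$, multiplication by $x^2-k$ is injective on $K_0$. Indeed $x^2w=kw$ implies $w=k^ix^{-2i}w$ for all $i$, and so $w=0$. Hence $z=0$, and $Z=0$.

By the three formulas, every even power of $X$ is a direct sum of copies of $\emptyset$, $\JW2$ and $P\ot P$. By Proposition \ref{prop:spanE}, we have $\Hom(\emptyset,\JW2)=0$, while $\cP_0$ and $\Hom(\emptyset,P\ot P)\cong P\cP_6P$ are spanned by $\emptyset$ and by $P$. Over $\cO$ these last two modules are free, by Lemma \ref{lem:map}. So $\cP_j$ is free. Its rank can be computed after inverting $2$.

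In characteristic $2$ the minimal projection $P$ has trace $s=0$, so $\cP$ is not semisimple. Every power of $X$ is a sum of the six listed objects. The formulas show that their endomorphism algebras have dimension $1$ for $b\le1$ and dimension $2$ for $b=2$. In the second case the cabled cup-cap is a non-zero element with square zero, so the algebra is local. Objects of the same parity are distinguished by these dimensions, by $\Hom(\emptyset,-)$, and by their traces.
\end{proof}

This completes part (1) of the Main Theorem. Sphericality holds because $\cP_2$ is spanned by the strand.

\subsection{$D_{2n}$ over an arbitrary field}

Keep the notation $m=2n-1$. The element $\widetilde S=2P-\beta F$ is uncappable, and satisfies
\begin{equation}\label{eq:S}
\widetilde S^2=\Delta F,
\end{equation}
because $FP=PF=cP$ and $F^2=cF$. When $2$ is invertible, $P\mapsto\beta F-P$ is an automorphism of $\cP$ which negates $\widetilde S$. It makes $\cP$ a $\Z/2$-graded planar algebra. The even part is $\cT$, and the odd part has as a basis the elements $u\circ\widetilde S$ with $u$ admissible.

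\begin{thm}\label{thm:Dfield}
Let $\Gamma=D_{2n}$, and let $\kk$ be algebraically closed of characteristic $p$.
\begin{enumerate}
\item If $m\Delta\ne0$ in $\kk$, then $\cP$ is semisimple with principal graph $D_{2n}$. Otherwise it is not semisimple.
\item Suppose that $p\mid m$ and $\Delta\neq0$, and put $H=h/p$. The indecomposable projections are the images of $T_1,\dots,T_{h-1}$. The only isomorphisms among them are
\[
T_{aH+b}\cong T_{(p-a)H+b}\qquad(1\le a\le p-1,\ 0\le b<H).
\]
\end{enumerate}
\end{thm}

So in case (2) the fusion graph is that of the tilting modules, truncated at $h$ and then folded. For example, $D_4$ in characteristic $3$ has the indecomposable projections $\emptyset$, $X$ and $X^{\ot2}$, with $X^{\ot3}\cong X^{\oplus3}$.

\begin{proof}
(1) Suppose that $m\ne0$, so that $c\neq0$. Let $r_1,r_2$ be the roots of $t^2-c\beta t-c\gamma$, whose discriminant is $c\Delta$. Put $y=P-r_2\JW d$. Then
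\[
y^2=(r_1-r_2)y,\qquad \ptr y=(r_1-r_2)\delta^{-1}\JW{d-1}.
\]
If $\Delta\ne0$, then $y/(r_1-r_2)$ is a generator satisfying the relations with parameters $(c^{-1},0)$. The two planar algebras have the same dimensions, so Proposition \ref{prop:good} applies. If $\Delta=0$, then $y\neq0$ pairs to zero with all of $\cP_{2d}=\TL_{2d}\oplus\kk y$. Finally, if $p\mid m$ then $\ell\le d$, and $\JW{\ell-1}\neq0$ pairs to zero with all of $\cP_{2\ell-2}=\TL_{2\ell-2}$.

(2) Here $p$ is odd, so we can use the grading. Let $M$ be the adjacency matrix of $A_{h-1}$, acting on basis vectors $\epsilon_1,\dots,\epsilon_{h-1}$. If a projection $T$ of $\TL$ has class $t(x)$, then the even and odd parts of $\Hom(X^{\ot j},T)$ have dimensions
\[
\langle M^j\epsilon_1,\,t(M)\epsilon_1\rangle\qquad\text{and}\qquad\langle M^j\epsilon_1,\,t(M)\epsilon_{h-1}\rangle .
\]
This holds for powers of $X$ by Theorem \ref{thm:basisD}, and both sides are additive in $T$. Now $\chi_w(M)\epsilon_1=\epsilon_w$ and $\chi_w(M)\epsilon_{h-1}=\epsilon_{h-w}$, and the vectors $M^j\epsilon_1$ span. So an odd isomorphism $T_v\to T_{v'}$, with $v,v'<h$, forces $\supp v'=h-\supp v$.

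The set $\supp v$ has largest element $v$, and is symmetric about the leading term of the expansion of $v$. For $v<h$ this leading term is at most $h-H$. Comparing centres and widths, an odd isomorphism can exist only if $v=aH+b$ and $v'=(p-a)H+b$ as in the statement. In particular $v'\ne v$.

The even part of $\End(T_v)$ is local, and we have just seen that no odd element is invertible. So the radical of the even part, together with the odd part, is a nilpotent ideal of codimension one. Hence $T_v$ stays indecomposable. If $T_v\cong T_{v'}$, then by locality the even or the odd part of the isomorphism is invertible. For $v\neq v'$ it must be the odd part.

It remains to find these isomorphisms. By Lemma \ref{lem:coeffs}, $F$ is non-zero in $\cT$. By Fact \ref{fact:tilt}, the ideal that it generates in $\cT$ contains the identity of $T_v$ whenever $H\le v<h$. By \eqref{eq:S}, this identity is then a sum of composites $T_v\to T_w\to T_v$ of two odd maps. One of the composites is invertible, by locality. Since $T_w$ is indecomposable, we get an odd isomorphism $T_v\to T_w$.
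\end{proof}

This completes part (2) of the Main Theorem.

\subsection{There are no others}

The second step below is a version of Ocneanu's triple point argument; compare \cite{Sny,Pen}. We arrange it so that it uses neither positivity nor division by $[d+1]$.

\begin{thm}\label{thm:unique}
Let $\cQ$ be a semisimple planar algebra over an algebraically closed field $\kk$, whose principal graph $\Gamma$ is a Dynkin diagram of type $D$ or $E$. Then $\Gamma$ is $D_{2n}$, $E_6$ or $E_8$, and $\cQ\cong\cP_\kk(\Gamma)$ for some root $q\in\kk$ of $\Phi_{2h}$.
\end{thm}

\begin{proof}
\emph{Step 1: the branch point.} Write the circle value as $\delta=q+q^{-1}$. The Frobenius--Perron dimensions form a positive eigenvector of $\Gamma$ which is smallest at $\emptyset$. So $\emptyset$ is at the end of a longest arm. Let the branch point have depth $d-1$. Minimal projections have non-zero trace, so by induction $[1],\dots,[d]$ are non-zero and the first $d$ vertices are $\JW0,\dots,\JW{d-1}$.

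Put $b=\JW{d-1}$. Then $\JW d=P+Q$ with $P$ and $Q$ minimal and $P$ univalent. For $Y\in\{P,Q\}$ write $\ptr Y=t_Yb$, and put $\tau=t_Pt_Q\ne0$. As in Lemma \ref{lem:map}, we have $t_P=\delta^{-1}$, and $P$ satisfies the type $E$ forms of relations \eqref{r:cap} and \eqref{r:two}.

The left and right traces are multiplicative and agree on $\TL$. Since $P\ot X\cong b$, they agree on $P$, and hence on $Q$. So the left partial trace of $Y$ is also $t_Yb$. We have $X\ot b\cong b\ot X\cong\JW{d-2}\oplus P\oplus Q$, so $b$ occurs exactly once in each of $Y\ot X$ and $X\ot Y$. Comparing Frobenius--Perron dimensions gives $X\ot P\cong b$.

\emph{Step 2: the braiding relation.} Define
\begin{align*}
\iota_Y&=(Y\ot1)(b\ot\cup),&\pi_Y&=(b\ot\cap)(Y\ot1),\\
\iota'_Y&=(1\ot Y)(\cup\ot b),&\pi'_Y&=(\cap\ot b)(1\ot Y).
\end{align*}
We identify $\End(b)$ with $\kk$. Then $\pi_Y\iota_Y=\pi'_Y\iota'_Y=t_Y$, and $t_Y^{-1}\iota'_Y\pi'_Y$ projects $X\ot Y$ onto its copy of $b$.

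Expand $\JW d$ in the expression $\sum_W\pi_Y\iota'_W=\pi_Y(1\ot\JW d)(\cup\ot b)$. Every diagram puts a cap on $Y$ or on $b$, except for $U_{d-1}\cdots U_1$. This diagram has coefficient $\kappa=(-1)^{d-1}/[d]$, so the sum is $\kappa t_Y$. The same computation, rotated or reflected, gives the other row and column sums of the matrices $(\pi_Y\iota'_W)$ and $(\pi'_W\iota_Y)$. So there are scalars $\nu,\nu'$ such that, for $Y\ne W$,
\[
\pi_Y\iota'_W=\nu,\qquad\pi_Y\iota'_Y=\kappa t_Y-\nu,\qquad\pi'_W\iota_Y=\nu',\qquad\pi'_Y\iota_Y=\kappa t_Y-\nu'.
\]

Since $P\ot X$ is minimal, $(P\ot1)(1\ot Q)(P\ot1)=\lambda\,P\ot1$ for some scalar $\lambda$. Taking partial traces gives $t_Q=\lambda\delta$, so $\lambda=\tau$. Thus $\tau t_P=\pi_P(1\ot Q)\iota_P=\nu\nu'/t_Q$. In other words $\nu\nu'=\tau^2$.

Next compute $\pi_P(1\ot\JW d)\iota_Q$ in two ways. Wenzl's recursion gives $-\tau[d-1]/[d]$. Writing $\JW d=P+Q$ gives
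\[
\frac{(\kappa t_P-\nu)\nu'}{t_P}+\frac{\nu(\kappa t_Q-\nu')}{t_Q}=\kappa(\nu+\nu')-\tau\frac{[d+1]}{[d]} .
\]
Hence $\nu+\nu'=-\tau\bigl((-q)^d+(-q)^{-d}\bigr)$. Replacing $q$ by $q^{-1}$ if necessary, we conclude that $\nu=-(-q)^{-d}\tau$.

Now expand $B$ between $Y\ot1$ and $1\ot W$. All terms are killed except $1$ and $(-q)^{-d}U_d\cdots U_1$. So for $Y\ne W$,
\[
\pi_YB\iota'_W=\nu+(-q)^{-d}\tau=0 .
\]
As $P\ot X\cong b\cong X\ot P$, this says that $(P\ot1)B(1\ot Q)$ and $(Q\ot1)B(1\ot P)$ vanish. Together with $B(1\ot\JW d)=(\JW d\ot1)B$, this gives the braiding relation.

\emph{Step 3: the value of $q$.} The projection $P$ is not in the image of $\TL$, since $\JW d\,\TL\,\JW d=\kk\JW d$. So Lemma \ref{lem:rot} and $\rho^{2d}=1$ give
\begin{equation}\label{eq:twist}
q^{2d(d+1)}=1 .
\end{equation}

In type $D$, put $m=d+1$. Here $Q$ is univalent too, so $[d+1]/[d]=2/\delta$. This says that $q^{2m}=-1$. We have $q^2\ne1$, as otherwise the characteristic would be $2$ and $\delta$ would be $0$. Since $[1],\dots,[d]$ are non-zero, the order of $q^2$ is $m$ or $2m$. In characteristic other than $2$ it is $2m$. So $q$ has order $4m$, and \eqref{eq:twist} shows that $d$ is even. In characteristic $2$ all orders are odd. So $m$ is odd, $q$ has order $m$, and again $d$ is even. In both cases $\Gamma=D_{2n}$, $\Phi_{4m}(q)=0$ and $m\ne0$ in $\kk$.

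In type $E$, the traces form an eigenvector of $\Gamma$ with eigenvalue $\delta$. Up to a power of $q$, the characteristic polynomials of $E_6$, $E_7$ and $E_8$ at $\delta$ are $[3]\Phi_{24}(q)$, $[2]\Phi_{36}(q)$ and $\Phi_{60}(q)$. So $\Phi_{2h}(q)=0$. For $E_6$, the identity $[3]^2=2[2]^2$ shows that $2\neq0$. For $E_7$, we have $q^{36}=1$, and $q^{40}=1$ by \eqref{eq:twist}. As $\delta\ne0$, this forces $q^2=1$. But then $\Phi_{36}(q)=q^{12}-q^6+1=1$, a contradiction.

\emph{Step 4.} The polynomial $\chi_h$ annihilates the adjacency matrix of $\Gamma$. So $\JW{h-1}$ has class zero in $\cQ$, and vanishes. We now have a homomorphism $\cP_\kk(\Gamma)\to\cQ$, with $(\beta,\gamma)=(c^{-1},0)$ in type $D$. It is injective because its source is semisimple, and so bijective by dimension.
\end{proof}

\section{The planar algebra $\cP_{\Zb}$ is the set of integral elements}\label{sec:int}

In this section $\Gamma$ may also be $A_{h-1}$. We first need a substitute for positivity which survives in the non-semisimple cases.

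\begin{prop}\label{prop:ideal}
Let $\kk$ be a field of positive characteristic $p$, with $\Delta\ne0$ in type $D$. Then every non-zero ideal $I$ of $\cP_\kk$ contains a non-zero projection.
\end{prop}

\begin{proof}
An ideal of a finite-dimensional algebra contains a non-zero idempotent exactly when it is not nilpotent. So we may take $\kk$ algebraically closed. The semisimple cases are clear, and type $A$ is Fact \ref{fact:tilt}.

For $E_6$, take $0\ne x\in I_j$ and decompose $X^{\ot j}$ as in Theorem \ref{thm:E6}. Some component of $x$ is a non-zero multiple of $\emptyset$, or of $P\in\Hom(\emptyset,P\ot P)$. So $I$ contains $\emptyset$ or $P$.

This leaves type $D$ with $p\mid m$, where it is enough to show that $I\cap\cT\ne0$. Take $0\ne x\in I$ with as few legs as possible. It is uncappable, so it has at most $h-2=2d$ legs. Thus either $x\in\cT$, or $x=u+a\widetilde S$ with $u\in\cT_{2d}$ and $a\ne0$. In the second case $u$ is uncappable. Strands pass both over and under $u$, so Lemma \ref{lem:rot} gives $\rho u=q^mu=q^{-m}u$. Since $q^{2m}=-1\neq1$, we get $u=0$. Hence $I$ contains $\widetilde S^2=\Delta F$, which is a non-zero element of $\cT$.
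\end{proof}

In type $D$, the number $\sqrt c$ is invertible in $\Zb/4\Zb$. Choose $\beta\in\Zb$ with $\beta\sqrt c\equiv1\pmod 4$, and put $\gamma=(1-c\beta^2)/4$. Then $\Delta=1$. Fix any $\beta,\gamma\in\Zb$ with $\Delta=1$. By freeness, $\cP_{\Zb}$ is a planar subalgebra of $\cP_\C=\cS$.

\begin{thm}\label{thm:integral}
An element of $\cS$ is integral if and only if it lies in $\cP_{\Zb}$.
\end{thm}

\begin{proof}
Elements of $\cP_{\Zb}$ are integral because its closed diagrams form $\Zb$. Conversely let $x$ be integral, and let $\cB$ be the $\Zb$-span of the diagrams in $x$. Then $\cB_0=\Zb$.

We first find an integer $N>0$ with $N\cB\subset\cP_{\Zb}$. For $k\le h-2$, the uncappable elements of $\cS_k$ form the space $\Hom(\emptyset,\JW k)$. Its dimension is the diagonal entry at the root of $\chi_{k+1}$, evaluated on the adjacency matrix of $\Gamma$. This is $1$ when $k$ belongs to
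\[
\{0\},\qquad\{0,h-2\},\qquad\{0,6\},\qquad\{0,10,18,28\}
\]
for $A_{h-1}$, $D_{2n}$, $E_6$ and $E_8$ respectively, and is $0$ otherwise; see also \cite{KO}. When it is $1$, choose a spanning vector $s_k\in\cP_{\Zb}$. The adjoint of $s_k$ is uncappable, so it is a multiple of $s_k$. By positivity, the closed diagram $\langle s_k,s_k\rangle$ joining two copies of $s_k$ is a non-zero algebraic number. If $\mu s_k\in\cB$, then $\mu^2\langle s_k,s_k\rangle\in\Zb$. So there is one positive integer $N'$ with $N'\mu\in\Zb$ for all such $\mu$ and $k$.

For $j\le h-2$, Wenzl's recursion writes the identity on $j$ strands as a finite sum $\sum_\alpha u_\alpha\JW{k_\alpha}v_\alpha$, with $u_\alpha,v_\alpha\in\TL$ defined over $\Q(q)$. Let $y\in\cB_j$. A fixed integer multiple of $\JW{k_\alpha}v_\alpha y$ is an uncappable element of $\cB$. Clearing denominators, we get an $N$ with $N\cB_j\subset\cP_{\Zb}$ for all $j\le h-2$. By \eqref{eq:long} and induction, the same $N$ works for all $j$.

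By Lemma \ref{lem:train}, any diagram $D$ in the boxes $x$ and $P$ is an $\cO$-linear combination of trains $u\circ(x^{\ot a}\ot P^{\ot b})$. Since $x^{\ot a}\in\cB$, we get
\begin{equation}\label{eq:bounded}
ND\in\cP_{\Zb}\qquad\text{for every such }D .
\end{equation}

In particular $x$ is defined over a number field containing $q$, $\beta$ and $\gamma$. Suppose that $x\notin\cP_{\Zb}$. Then at some prime of this field, with local ring $V$ and uniformizer $\varpi$, we have $x=\varpi^{-a}y$, where $a>0$ and $y\in\cP_V$ is non-zero modulo $\varpi$. By Proposition \ref{prop:ideal}, the reduction of $y$ generates an ideal containing a non-zero projection. So there is a $V$-linear combination $L$ of diagrams, each with one empty input and otherwise only $P$ boxes, such that $L(y)$ reduces to a non-zero projection. Then $L(y)^k$ is non-zero modulo $\varpi$ for every $k\geq1$. But \eqref{eq:bounded} shows that
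\[
N\varpi^{-ak}L(y)^k=N\,L(x)^k\in\cP_V
\]
for every $k$. This is impossible for large $k$.
\end{proof}

This completes the proof of the Main Theorem. We finish with two consequences for the planar algebra of \cite{MPS}.

\begin{cor}\label{cor:S}
For $\lambda\in\C$, the multiple $\lambda S$ of the generator of $D_{2n}$ is integral if and only if $\lambda^2/c\in\Zb$.
\end{cor}

\begin{proof}
We have $\sqrt c\,S=2P-\beta F$. Its coordinates in the basis of Theorem \ref{thm:basisD} generate the unit ideal, because $\beta$ is prime to $2$ and the coefficients of $F$ generate the unit ideal.
\end{proof}

For $D_4$ this says that the integral multiples of $S$ form the set $3^{1/4}\,\Zb\,S$.

\begin{cor}
Let $\Lambda$ be a finitely generated planar subalgebra over $\Zb$ of the $D_{2n}$ subfactor planar algebra, with $\Lambda_0=\Zb$ and $\C\Lambda=\cS$. Then $\Lambda$ has the presentation of Definition \ref{def:P}, with parameters $(a\beta,a^2\gamma)$ for some non-zero $a\in\Zb$.
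\end{cor}

\begin{proof}
By Theorem \ref{thm:integral}, we have $\cT_{\Zb}\subset\Lambda\subset\cP_{\Zb}$. By \eqref{eq:long}, $\Lambda$ is generated by its elements with at most $2d$ legs, and so by multiples of $P$. Finitely many multiples suffice. Finitely generated ideals of $\Zb$ are principal, so a single multiple $aP$ suffices, and $a\neq0$. This element satisfies the relations with parameters $(a\beta,a^2\gamma)$. The resulting surjection onto $\Lambda$ is injective by Theorem \ref{thm:basisD}.
\end{proof}

\appendix
\section{A short note on index $4$}\label{app}

Theorem \ref{thm:integral} implies that below index $4$ the integral elements form a planar subalgebra. The bound on the index cannot be relaxed.

Give $\C^2$ its standard symmetric bilinear form, and let $\Z/4$ act by rotations. The invariant tensors form an unshaded subfactor planar algebra of index $4$, whose principal graph is a $4$-cycle. Put $v_\pm=(1,\pm i)$ and $x_\pm=v_\pm^{\ot4}$. The vectors $v_\pm$ are isotropic. So a closed diagram containing at least one box vanishes if its boxes are all multiples of $x_+$, or all multiples of $x_-$. Thus $\frac13x_+$ and $x_-$ are both integral. Their sum is not, since joining two copies of it gives $32/3$.

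\end{document}
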